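# Moncrief's parametrization of Teichmüller space at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moncrief, and later Tam and Wan, parametrized Teichmüller space by the solutions of a Monge–Ampère equation. Tam and Wan left open whether the resulting radial compactification is Thurston's. We prove that every ray of this parametrization is strongly asymptotic to a Teichmüller ray, with a uniform estimate when an associated flat surface has large systole. Consequently the rays correspond bijectively to the Busemann points of the Teichmüller metric. We also show that the radial compactification is not Thurston's, and that the correspondence between the two boundaries is exactly the relation $i(\lambda,\mu)=0$.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $\mathsf g\ge2$, with Teichmüller space $\mathcal T$ and Teichmüller distance $d_T$. Fix a metric $\rho$ of scalar curvature $-1$, and let $\mathcal K$ be its space of symmetric, trace-free, divergence-free 2-tensors. For $\mathfrak z\in\mathcal K$, Moncrief's equation
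$$\Delta_\rho u-u+B=0,\qquad B=(1+2|\xi|^2)^{1/2},\qquad 2\xi_{ab}=2\mathfrak z_{ab}-2u_{;ab}+\rho_{ab}\Delta_\rho u$$
has a unique smooth solution. The formula $(1+B)g^{ab}=B\rho^{ab}-2\xi^{ab}$ defines a metric $g$, whose conformal class we call $\Psi(\mathfrak z)$.

The main theorem of Tam–Wan [TW, Theorem 6.1], first proved by Moncrief [Mo], says that $\Psi:\mathcal K\to\mathcal T$ is a diffeomorphism. The *Moncrief rays* $t\mapsto\Psi(t\mathfrak z)$ record the constant mean curvature slices of flat $(2+1)$-spacetimes, with $t\to\infty$ at the initial singularity. Wolf's complementary parametrization by harmonic maps recovers Thurston's compactification. The corresponding problem for $\Psi$ is stated as open in [TW, §1].

### Previous results

Each $\mathfrak z$ determines a measured lamination $\lambda=\lambda(\mathfrak z)$ through Mess's classification of flat spacetimes [Me]. The map $\mathcal K\to\mathcal{ML}$ is a homeomorphism commuting with positive scaling (§2).

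* Belraouti [Be], extending Andersson's simplicial case [An], proved that the slices converge metrically to the tree dual to $\lambda$. His bi-Lipschitz estimates place a Moncrief ray at *bounded* distance from a grafting ray. By Choi–Dumas–Rafi [CDR], it is therefore at bounded distance from a Teichmüller ray.
* Belraouti–Mesbah–Messaci [BMM] proved that the ray converges in Thurston's compactification when $\lambda$ is a multicurve, or is maximal and uniquely ergodic.
* Mondal [Mn] states that every ray "attaches to" the Thurston boundary. By Theorem D(ii) below, this cannot mean convergence to a point.
* For *grafting* rays, Gupta [G1, G2] proved strong asymptoticity to Teichmüller rays.

### New results

Put $h=\rho/2$. Then $Y=(\Sigma,h)$ is hyperbolic, with area $A=4\pi(\mathsf g-1)$. A *flat surface* is a Riemann surface with a nonzero holomorphic quadratic differential. For a flat surface $Z$, let $Z_t$ be its vertical stretch by the factor $t$. The path $t\mapsto Z_t$, $t\ge1$, is a Teichmüller ray with arclength $\frac12\log t$.

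For $\lambda\neq0$, let $Z(\lambda)$ be the flat surface whose horizontal foliation is $\lambda$ and whose vertical foliation is the orthogeodesic foliation of $(Y,\lambda)$, recalled in §2. It satisfies $Z(t\lambda)=Z(\lambda)_t$. All the following statements hold for every $\rho$.

**Theorem A.** For every $\mathfrak z\ne0$ there is a flat surface $Z'$ with horizontal foliation $\lambda=\lambda(\mathfrak z)$ such that
$$\lim_{t\to\infty}d_T\big(\Psi(t\mathfrak z),Z'_t\big)=0 .$$
It is obtained by cutting $Z(\lambda)$ along a compact horizontal graph and regluing. If every component of $Y\setminus\lambda$ has abelian fundamental group, one can take $Z'=Z(\lambda)$.

**Theorem B.** Let $\mathfrak z\ne 0$, and let $s$ be the length of the shortest noncontractible closed curve on $Z(\lambda)$. If $s\ge4\cdot8^{2\mathsf g-1}$, then
$$d_T\big(\Psi(\mathfrak z),Z(\lambda)\big)\le 2240\,(\mathsf g-1)\,(4/s)^{2/(2\mathsf g-1)} .$$

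The constants do not depend on $\rho$ or $\mathfrak z$. If the ray $Z(t\lambda)$ stays in a compact part of moduli space, then $s\ge c\sqrt t$, so the distance is $O(t^{-1/(2\mathsf g-1)})$. This decay is exponential in Teichmüller arclength.

**Corollary C.** Write $\lambda(\mathfrak z)=\sum_j\lambda_j$ as the sum of its projectively distinct ergodic components. For every measured foliation $\alpha$,
$$\lim_{t\to\infty}\frac{\operatorname{Ext}_{\Psi(t\mathfrak z)}(\alpha)}{t}=\sum_j\frac{i(\lambda_j,\alpha)^2}{\ell_Y(\lambda_j)} .$$
Thus every Moncrief ray converges in the Gardiner–Masur compactification. Taking the limit is a bijection from the set of Moncrief rays onto the set of Busemann points of $(\mathcal T,d_T)$.

Compactify $\mathcal K$ radially, and identify its sphere at infinity with $\mathcal{PML}$ using $\mathfrak z\mapsto\lambda(\mathfrak z)$.

**Theorem D.**

(i) There is a sequence with $\mathfrak z_n\to[\lambda]$ in the radial compactification and $\Psi(\mathfrak z_n)\to[\mu]$ in Thurston's compactification if and only if $i(\lambda,\mu)=0$. Hence $\Psi$ has a limit at $[\lambda]$ exactly when $\lambda$ is filling and uniquely ergodic.

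(ii) For a dense set of directions, the limit set of the Moncrief ray in Thurston's boundary contains a simplex of dimension $\mathsf g-1$.

The main step is to construct a 1-Lipschitz map $(\Sigma,g)\to Z(\lambda)$ that loses at most $4A$ of area, however large $\mathfrak z$ is. The construction combines a barrier estimate in the spirit of [BBZ], normal projection as in [Be], and the deflation map of [CF, Mt]. Matching conformal limits with half-plane surfaces is Gupta's strategy [G2]. The dichotomy in §5 is modelled on Strebel's frame mapping argument [St].

## 2. A 1-Lipschitz map onto $Z(\lambda)$

### 2.1 Support functions

From now on, differential operators refer to $h$ unless indicated otherwise. Put $\mathcal Lf=fI-\operatorname{Hess}f$. Moncrief's equation gives
$$b:=BI+2\rho^{-1}\xi=h^{-1}\mathfrak z+\mathcal Lu .$$
Thus $\operatorname{tr}b=2B$ and $\det b=B^2-2|\xi|^2=1$, so $b>0$. Since $(I+b)^2=2(1+B)b$,
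$$g=h\big((I+b)\cdot,(I+b)\cdot\big),\qquad dA_g=(2+\operatorname{tr}b)\,dA_h. \tag{1}$$
By [TW, Lemmas 2.2, 2.3 and 4.2], the identity $(\Sigma,g)\to Y$ is harmonic, and
$$K_g\,dA_g=-dA_h,\qquad |\nabla^g\log B|_g\le C_0, \tag{2}$$
where $K_g$ is the Gauss curvature and $C_0$ is independent of $\mathfrak z$.

We recall the relation with Minkowski space; compare [BS]. Write $Y=\mathbb H^2/\Gamma$, where $\mathbb H^2\subset\mathbb R^{2,1}$ is the hyperboloid. A symmetric Codazzi tensor, such as $h^{-1}\mathfrak z$, is a closed $\mathbb R^{2,1}$-valued 1-form on $\mathbb H^2$. Also $d(fx-\nabla f)=\mathcal Lf$, and $\mathcal L$ annihilates restrictions of linear functions.

It follows that $b=d\sigma$ for a map $\sigma:\mathbb H^2\to\mathbb R^{2,1}$ with $\sigma(\gamma x)=\gamma\sigma(x)+\tau_\gamma$, where $\tau$ is a cocycle. The function $f(x)=-\langle\sigma(x),x\rangle$ satisfies
$$\mathcal Lf=b,\qquad f(\gamma x)=f(x)-\langle\tau_\gamma,\gamma x\rangle .$$
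If $c(r)$ is the unit speed geodesic from $y$ to $x$, then
$$-\langle\sigma(x),y\rangle-f(y)=\int\sinh r\;h(b\dot c,\dot c)\,dr\ge0. \tag{3}$$

Because $ux-\nabla u$ is $\Gamma$-equivariant, the class $[\tau]\in H^1(\Gamma,\mathbb R^{2,1})$ depends linearly on $\mathfrak z$. If it vanishes, then $h^{-1}\mathfrak z=\mathcal Lw$ for a function $w$ on $Y$. Taking the trace gives $\Delta w=2w$, so $w=0$. Both spaces have dimension $6\mathsf g-6$, so $\mathfrak z\mapsto[\tau]$ is an isomorphism.

Lift a measured lamination $\lambda$ to $\mathbb H^2$, and choose a point $o$ outside its support. For each leaf $l$, let $e_l$ be the unit spacelike normal pointing away from $o$. Define
$$f_\lambda(x)=-\int\max\{0,\langle e_l,x\rangle\}\,d\lambda(l).$$
This is the restriction of a concave, 1-homogeneous function on the future cone. It transforms like $f$, with the cocycle $\tau^\lambda_\gamma=\int_{[o,\gamma o]}e_l\,d\lambda$. We use the following results of [Me]; see also [BB].

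**Fact 1.** The map $\lambda\mapsto[\tau^\lambda]$ is a homeomorphism $\mathcal{ML}\to H^1(\Gamma,\mathbb R^{2,1})$. The boundary $S$ of
$$\mathcal C=\{p:\ -\langle p,y\rangle\ge f_\lambda(y)+1\text{ for all }y\in\mathbb H^2\}$$
is an entire spacelike $C^1$ graph. Its quotient by the affine action of $\Gamma$ is $Y$ grafted along $\lambda$. Each $p\in S$ has the form $n+r$, where $n\in\mathbb H^2$ is the unit normal and $r=\int_{[o,n]}e_l\,d\lambda$. If $n$ lies on a weighted leaf, a fraction of that weight is included in the integral.

We define $\lambda(\mathfrak z)$ by $[\tau^\lambda]=[\tau]$, and translate $\sigma$ so that $\tau=\tau^\lambda$. Then $v=f-f_\lambda$ descends to a continuous function on $Y$. A subscript $t$ on $f,v,b,B,g$ refers to the tensor $t\mathfrak z$. In particular $v_t=f_t-tf_\lambda$ and $v_0=1$.

**Lemma 1.** The function $v_t$ is nonincreasing in $t$, and $0<v_t\le1$.

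*Proof.* Let $t>s\ge0$, and let $v_t-v_s$ attain its maximum $c$ at $x_0$. By concavity there is a linear function $L\ge f_\lambda$ with equality at $x_0$. The smooth function $f_t-f_s-(t-s)L$ also has maximum $c$ at $x_0$. Hence $b_t-b_s\ge cI$ there. Both tensors are positive with determinant one, so $c\le0$. This proves monotonicity and the upper bound.

Through a minimum point of $v_t$ there is a geodesic segment crossing no leaf. Along it $f_\lambda$ is the restriction of a linear function. So $v_t-v_t''=h(b_te,e)>0$, where $e$ is the unit tangent. The minimum is therefore positive. ∎

The function $\langle e_l,x\rangle$ is the hyperbolic sine of the signed distance to $l$. Hence, in the sense of distributions, $(2-\Delta)f_\lambda=m_\lambda$, where $m_\lambda$ is the product of arclength along the leaves with the transverse measure. Therefore
$$\operatorname{tr}b_t=(2-\Delta)v_t+t\,m_\lambda . \tag{4}$$

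Let $E(X,Y')$ denote the least energy $\frac12\int|dw|^2$ of a marking-preserving map $w$ from $X$ to a hyperbolic surface $Y'$. For $X=\Psi(\mathfrak z)$, (1) gives $2E(X,Y)=\int\operatorname{tr}b\,dA_h$. Integrating (4) and applying Lemma 1, we obtain
$$\ell_Y(\lambda)\le 2E(X,Y)\le\ell_Y(\lambda)+2A,\qquad \operatorname{Area}(g)\le\ell_Y(\lambda)+4A. \tag{5}$$

### 2.2 Deflation

Each component $W$ of $Y\setminus\lambda$ has a *spine*, the cut locus of its boundary. Away from the spine, $W$ is foliated by shortest segments to the boundary. Their transverse measure is boundary arclength, pulled back by nearest-point projection. We use the following construction from [CF, §5], in the version for grafted surfaces given in [Mt, §5].

**Fact 2.** These foliations extend to a measured foliation $O$ on $Y$, the *orthogeodesic foliation*. Its measure is at most hyperbolic arclength, and equals arclength along the leaves of $\lambda$. There is a flat surface $Z(\lambda)$ with horizontal foliation $\lambda$, vertical foliation $O$, and area $\ell_Y(\lambda)$.

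There is also a continuous marking-preserving *deflation map* $D:S/\Gamma\to Z(\lambda)$. It collapses each $W$ onto its spine, and the spines become the graphs of singular horizontal leaves. In flat charts, the coordinates $x$ and $y$ of $D$ are obtained by integrating the transverse measures of $O$ and $\lambda$.

**Proposition 2.** For $\mathfrak z\neq0$ there is a marking-preserving 1-Lipschitz map $F:(\Sigma,g)\to Z(\lambda)$. The difference $F_*dA_g-dA_{Z(\lambda)}$ is a nonnegative measure of mass at most $4A$.

*Proof.* For $x\in\mathbb H^2$, the timelike line $s\mapsto\sigma(x)+sx$ meets $S$ exactly once, transversally. The parameter $s(x)$ of the intersection is a $\Gamma$-invariant $C^1$ function.

Taking $y=x$ in the definition of $\mathcal C$ gives $s(x)\ge1-v(x)\ge0$. By (3), Lemma 1 and $-\langle x,y\rangle\ge1$, the point $\sigma(x)+x$ lies in $\mathcal C$. Thus $s(x)\le1$. The equivariant map $x\mapsto\sigma(x)+s(x)x$ pulls the metric of $S$ back to
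$$-ds^2+h\big((b+sI)\cdot,(b+sI)\cdot\big)\le g .$$
It therefore descends to a 1-Lipschitz map $(\Sigma,g)\to S/\Gamma$.

Next we check that $D$ is 1-Lipschitz. Take nearby points $p=n+r$ and $p'=n'+r'$ of $S$. Then $r'-r=\int e_l\,d\lambda$ over the leaves between them, with normals now oriented from $p$ towards $p'$. Let $m$ be the total mass in this integral. These normals satisfy $\langle e_l,e_{l'}\rangle\ge1$ and $\langle e_l,n'-n\rangle\ge0$. Consequently
$$\langle p'-p,p'-p\rangle\ge d_{\mathbb H^2}(n,n')^2+m^2 .$$
In a flat chart, the coordinates of $D(p)$ and $D(p')$ differ by at most $d_{\mathbb H^2}(n,n')$ and $m$, respectively. Since $S$ is spacelike and $C^1$, the pointwise Lipschitz constant of $D$ is at most 1 off the preimage of the cone points. There are finitely many cone points and $D$ is continuous, so $D$ is 1-Lipschitz.

Let $F$ be the composition of the two maps. It has degree one, so it is onto. A 1-Lipschitz map does not increase Hausdorff measure, so $\operatorname{Area}(U)\le\operatorname{Area}_g(F^{-1}U)$ for every Borel set $U$. The mass bound follows from (5). ∎

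## 3. A length–area lemma and the proof of Theorem B

Let $X=\Psi(\mathfrak z)$ and $Z=Z(\lambda)$, and let $q$ be the quadratic differential of $Z$. For $N\subset Z$, write $N_r$ for its closed $r$-neighbourhood.

**Lemma 3.** Let $Z'\neq X$ be a point of $\mathcal T$. Let $\kappa:Z\to Z'$ be a marking-preserving homeomorphism, conformal outside a compact set $N$ containing the zeros of $q$. Let $\psi$ be the unit-area initial differential of the Teichmüller map $Z'\to X$. Suppose that:

(a) for each path $c$ of length at most 2 meeting $N_1$, the path $\kappa\circ c$ is homotopic, with fixed endpoints, to a path of $\psi$-length at most $\varepsilon$;

(b) $|\kappa^*\psi|\le\varepsilon^2|q|$ outside $N_1$.

Then
$$e^{2d_T(X,Z')}\le1+\varepsilon^2\big(4A+\operatorname{Area}(N_3)\big).$$

*Proof.* Define $\omega=\varepsilon$ on $N_3$ and $\omega=|\kappa^*\psi/q|^{1/2}$ elsewhere. Then $\omega\le\varepsilon$.

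We claim that $\int_c\omega\,|q|^{1/2}\ge\ell_\psi(c)$ for every rectifiable essential closed curve $c$ in $Z$. Here $\ell_\psi(c)$ is the least $\psi$-length in the corresponding homotopy class. After passing to a power of $c$, we can divide it into arcs with lengths in $[1,2]$. For an arc missing $N_1$, (b) shows that its $\omega$-length is at least the $\psi$-length of its image. An arc meeting $N_1$ lies in $N_3$, so its $\omega$-length is at least $\varepsilon$, and (a) applies to it. This proves the claim.

By Proposition 2, the conformal metric $(\omega\circ F)^2g$ on $X$ also gives each closed curve $c$ length at least $\ell_\psi(c)$. Its area $a$ satisfies
$$a\le\int_Z\omega^2|q|+4A\varepsilon^2\le1+\varepsilon^2\big(\operatorname{Area}(N_3)+4A\big).$$

Put $K=e^{2d_T(X,Z')}$. Label the two foliations $H,V$ of $\psi$ so that $\operatorname{Ext}_X(H)=1/K$. For every simple closed curve $\alpha$ we have $\operatorname{Ext}_X(\alpha)\ge i(\alpha,V)^2/a$. By homogeneity and continuity, this also holds for $\alpha=H$. Since $i(H,V)=1$, we get $K\le a$. ∎

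**Proof of Theorem B.** We may assume $X\ne Z$. Take $Z'=Z$ and $\kappa=\mathrm{id}$, and let $N$ be the zero set of $q$. The cone angles $\theta_i$ are at least $3\pi$ and satisfy $\sum(\theta_i-2\pi)=A$. Hence $\sum\theta_i\le3A$, and
$$\operatorname{Area}(N_3)\le\tfrac92\sum\theta_i\le\tfrac{27}{2}A .$$

Put $m=2\mathsf g-1$ and fix $x\in Z$. Since $Z$ is nonpositively curved, the open ball $U$ of radius $s/2$ about $x$ is a disc. For $r<s/2$, the circle of radius $r$ has length at most $(2\pi+A)r=2\pi mr$. The complement in $U$ of the closed ball of radius 2 therefore has modulus at least $\frac1{2\pi m}\log(s/4)$.

Uniformize $U$ by $\zeta\in\mathbb D$, with $\zeta(x)=0$. By Grötzsch's inequality, a ring separating $\{0,\zeta\}$ from $\partial\mathbb D$ has modulus at most $\frac1{2\pi}\log(4/|\zeta|)$. So the ball of radius 2 lies in
$$|\zeta|\le\eta:=4(4/s)^{1/m}\le\tfrac12 .$$

The mean value inequality gives $|\psi|\le\frac4\pi|d\zeta|^2$ on $|\zeta|\le\frac12$. Thus (a) holds with $\varepsilon^2=4\eta^2/\pi$. If $x\notin N_1$, the unit ball about $x$ is Euclidean and has $|\psi|$-area at most $4\eta^2$. Another use of the mean value inequality gives (b). Lemma 3 now yields
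$$2d_T(X,Z)\le\tfrac{35}{2}A\varepsilon^2=4480\,(\mathsf g-1)(4/s)^{2/m}.\qquad∎$$

## 4. Limits over the complementary regions

When $\lambda$ does not fill, the systole of $Z(t\lambda)$ stays bounded. We must then identify the conformal structures that survive over $Y\setminus\lambda$, and build a Teichmüller ray with the same limits.

**Lemma 4.** On each component $W$ of $Y\setminus\lambda$, the metrics $g_t$ converge smoothly on compact sets to a metric $g_\infty$. The Riemann surface $X_W=(W,[g_\infty])$ has finite type, meaning that it is a closed surface with finitely many punctures.

*Proof.* On $W$ we have $b_t=\mathcal Lv_t$. In local Klein coordinates, $w_t=-\sqrt{1-|x|^2}\,v_t$ is convex and solves
$$\det D^2w_t=(1-|x|^2)^{-2}.$$
These functions are uniformly bounded by Lemma 1, so their gradients are locally uniformly bounded.

In dimension two, Heinz's interior estimate [He] bounds the Hessian of a convex solution in terms of its gradient, the positive smooth right-hand side, and the distance to the boundary. The equation is thus locally uniformly elliptic, and all higher derivatives are locally bounded. Monotonicity of $v_t$ gives smooth convergence.

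By (2), $g_\infty$ has finite total absolute curvature. Huber's theorem [Hu] says that a complete surface with this property has finite type. It remains to prove completeness.

Suppose a divergent path $c$ in $W$ has finite $g_\infty$-length. Since $g_\infty\ge h$, it converges in $Y$ to a point $x_*$ in the support of $\lambda$. By (2), $B_\infty=\lim B_t$ is bounded on $c$, say by $M$.

Fix $x\in c$. For all large $t$, (2) gives $B_t\le M':=e^{C_0}(M+1)$ on the $g_t$-unit ball about $x$. On that ball $g_t\le(1+2M')^2h$. So it contains the $h$-ball about $x$ of radius $\delta=(1+2M')^{-1}$, a number independent of $x$.

Choose $x$ within $\delta/2$ of $x_*$. Then $\operatorname{tr}b_t=2B_t$ stays bounded on a fixed neighbourhood of $x_*$. Testing (4) against a bump function at $x_*$ gives a contradiction, because $v_t$ is bounded and $x_*\in\operatorname{supp}m_\lambda$. ∎

Take a finite connected metric ribbon graph, with vertices of valence at least three and with infinite edges allowed. A *half-plane surface* $P$ is obtained by attaching a half-plane or a half-infinite cylinder $\{y\ge0\}$ along each side of this graph. It has finite conformal type. Its differential $q=dz^2$ has a pole of order $n+2$ at an end formed by $n$ half-planes, where $n=0$ for a cylinder.

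The *truncation* $P^k$ is obtained by cutting each infinite edge at length $k$ and keeping the points of height at most $k$ above the remaining graph.

The next lemma is a form of the existence theorems of Strebel, Gupta and Gupta–Wolf (see [G2, GW]). We prove the version we need.

**Lemma 5.** Let $P$ be a half-plane surface with nonabelian fundamental group. Let $X$ be a finite type Riemann surface, marked by an orientation-preserving homeomorphism $P\to X$. Then $X$ has a half-plane structure $P'$ made of the same half-planes and cylinders as $P$, with the same gluings outside a compact set. The marking is homotopic to a homeomorphism $P\to P'$ that is the identity in these coordinates outside a compact set.

*Proof. Step 1: a differential with the same ends.* Represent $X$ by a smooth complex structure $J$ on $P$ that equals the original structure outside a truncation $N$.

For large $k$, double $P^k$ across its vertical sides, if there are any, and then across the remaining horizontal boundary. This gives a closed flat surface $(\widehat P^k,q)$ made of horizontal cylinders of height $2k$. Change its complex structure to $J$ on one copy of $N$. By the Hubbard–Masur theorem [HM], the new surface carries a holomorphic differential $q_k$ whose horizontal cylinders fill it and have the same homotopy classes and heights.

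Let $x+iy$ and $x_k+iy_k$ be natural coordinates for $q$ and $q_k$. Integration along the closed horizontal leaves gives
$$\int|dy\wedge dx_k|\ge\int|q_k|,\qquad\int|dy_k\wedge dx|\ge\int|q| .$$
Outside $N$, write $q_k=\phi_k^2q$. There both integrands on the left equal $|\operatorname{Re}\phi_k|\,|q|$. By Cauchy–Schwarz, their integrals over $N$ total at most $C(\int_N|q_k|)^{1/2}$, with $C$ independent of $k$. Adding the two inequalities, we obtain
$$\int_N|q_k|+\int_{\widehat P^k\setminus N}\min_\pm|\phi_k\pm1|^2\,|q|\le C\Big(\int_N|q_k|\Big)^{1/2}.$$

Both terms on the left are therefore bounded. A subsequence of the $q_k$ converges locally uniformly on $X$ to a holomorphic differential $q'$. Writing $q'=\phi^2q$ outside $N$, we have
$$\int_{P\setminus N}\min_\pm|\phi\pm1|^2|q|<\infty .$$
Apply the mean value inequality to $\phi^2-1$ on flat discs of a fixed radius. It shows that $q'/q\to1$ at every puncture. So the pole orders agree and $|q'|$ is complete.

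At a pole of even order, choose the sign so that $\phi\to1$. Then $(\phi-1)\sqrt q$ is a square-integrable holomorphic 1-form on a punctured disc, and it extends across the puncture. Thus $\sqrt{q'}$ and $\sqrt q$ have the same period there.

*Step 2: $q'$ is a half-plane structure.* Let $\delta_k$ be the $q_k$-distance to the critical graph of $q_k$. The nonabelian group $\pi_1N$ injects into $\pi_1\widehat P^k$, so $N$ cannot lie in a cylinder. Hence $\delta_k$ vanishes somewhere on $N$, and a subsequence converges locally uniformly to a function $\delta$.

The cylinder heights tend to infinity. So near each regular point of $q'$, the limit has the form $\delta=|y'-c|$ in natural coordinates $x'+iy'$. By Hurwitz's theorem, $\delta$ vanishes at the zeros of $q'$. Therefore $G'=\delta^{-1}(0)$ is a horizontal graph containing all the zeros.

Off $G'$, completeness shows that horizontal lines extend indefinitely. Vertical lines extend indefinitely in the direction of increasing $\delta$, and reach $G'$ in the other direction. The complementary components are thus half-planes and half-infinite cylinders, and $X$ retracts onto $G'$. So $G'$ is connected. It has finitely many vertices, and at least one because $\pi_1X$ is nonabelian. Hence it is a finite ribbon graph.

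*Step 3: matching the gluings.* A cylindrical end is determined by its circumference, which is the absolute value of the period of $\sqrt q$. At an end with $n\ge1$ half-planes, consecutive boundary rays are glued by maps $x\mapsto c_i-x$. Translating the coordinates changes $c_i$ by $a_i+a_{i+1}$.

For odd $n$ this leaves no invariant. For even $n$ the only invariant is $\sum(-1)^ic_i$. This equals the period of $\sqrt q$ up to sign, and cyclic relabelling reverses its sign. By Step 1, we can therefore choose coordinates in which the gluings agree at every end.

Finally, an isotopy near the punctures makes the marking agree with these identifications of the ends. ∎

We also need a standard compactness statement. A *core* of a surface is a compact subsurface whose inclusion is a homotopy equivalence.

**Lemma 6.** Let $V$ be a hyperbolic Riemann surface of finite type, exhausted by cores $U_n$. Let $e_n:U_n\to X_n$ be $\pi_1$-injective, uniformly quasiconformal embeddings into hyperbolic surfaces. If their Beltrami coefficients tend to zero almost everywhere, then $\ell_{X_n}(e_n\alpha)\to\ell_V(\alpha)$ for every $\alpha\in\pi_1V$.

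*Proof.* Lift $e_n$ to embeddings into $\mathbb D$, defined on an exhaustion of $\mathbb D$ and normalized to fix $0$. Every subsequence has a further subsequence converging to a constant or to a conformal embedding. A constant limit contradicts the Margulis lemma, because two noncommuting deck transformations would move $0$ arbitrarily little.

So the limit is a conformal embedding, and the induced representations of $\pi_1V$ converge. The limit representation acts freely and properly discontinuously on the image, so it is discrete and faithful. We obtain a conformal embedding of $V$ into the corresponding hyperbolic surface, inducing an isomorphism of fundamental groups.

By the Schwarz lemma, short loops around the punctures map to short essential loops. The embedding is therefore proper, hence onto, hence an isometry. ∎

## 5. Proofs of Theorem A and Corollary C

Write $Z=Z(\lambda)$ and $X_t=\Psi(t\mathfrak z)$. We denote the differential of each $Z_t$ by $q$.

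### Construction of $Z'$

For each component $W$ of $Y\setminus\lambda$, let $P_W$ be the half-plane surface built on the corresponding graph of singular horizontal leaves of $Z$. By Fact 2, $P_W$ is homeomorphic to $W$, compatibly with the inclusions of fundamental groups into $\pi_1\Sigma$. Put $P=\bigsqcup P_W$.

Any compact part of these graphs has a thin embedded rectangular neighbourhood in $Z$. After stretching, every truncation of $P$ therefore embeds isometrically in $Z_t$ for all large $t$.

If $\pi_1W$ is nonabelian, apply Lemma 5 to the surface $X_W$ of Lemma 4. This gives a homeomorphism $\kappa_W:P_W\to P'_W$, with $P'_W=X_W$ as marked Riemann surfaces. Otherwise put $P'_W=P_W$ and $\kappa_W=\mathrm{id}$. In that case $P'_W$ is conformally $\mathbb C$ or $\mathbb C^*$. Let $P'=\bigsqcup P'_W$, and choose a truncation $N\subset P$ outside which every $\kappa_W$ is the identity in coordinates.

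Cut $Z$ along the compact horizontal graph underlying $N$, and reglue it as in $P'$. Call the resulting flat surface $Z'$. The operation commutes with vertical stretching, so $Z'_t$ is obtained from $Z_t$ in the same way.

For large $t$, define $\kappa_t:Z_t\to Z'_t$ to be $\kappa_W$ on each component of $N$ and the identity elsewhere. These homeomorphisms vary continuously with $t$, so they mark the ray $Z'_t$ consistently. Every compact subset of $P'$ embeds isometrically in $Z'_t$ for large $t$.

The surgery leaves the nonsingular horizontal leaves, their lengths and their transverse measure unchanged. Each passage of such a leaf through $N$ is homotopic to the same part of the boundary of $N$ before and after regluing. Hence $Z'$ has horizontal foliation $\lambda$. If $O'$ is its vertical foliation, then
$$i(\lambda_j,O')=i(\lambda_j,O)=\ell_Y(\lambda_j). \tag{6}$$
Indeed, the first two numbers are both the area of the union of the $\lambda_j$-generic leaves, and the second equality follows from Fact 2.

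### The distance is bounded

Whenever $X_t\ne Z'_t$, let $\psi_t$ be the unit-area initial differential of the Teichmüller map $Z'_t\to X_t$. We apply Lemma 3 to $\kappa_t$ and $N$. For large $t$, the set $N_3$ is a fixed compact subset of $P$.

Fix a smooth conformal metric on $P'$. The paths $\kappa_t\circ c$ in condition (a) are homotopic to paths of bounded length in a fixed compact subset of $P'$. The $\psi_t$ are uniformly bounded on compact subsets, since they have unit area. Thus (a) holds with a constant independent of $t$.

Let $r_0=\min\{1,\frac12\operatorname{sys}Z\}$. Vertical stretching does not decrease the systole. So every point outside $N_1$ is the centre of an embedded Euclidean disc of radius $r_0$ that misses $N$. It follows that
$$|\kappa_t^*\psi_t/q|\le(\pi r_0^2)^{-1}\quad\text{outside }N_1. \tag{7}$$
By Lemma 3, $K_t=e^{2d_T(X_t,Z'_t)}$ is bounded as $t\to\infty$.

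### The distance tends to zero

Suppose that $K_{t_n}\to K>1$ for some sequence $t_n\to\infty$. Pass to a subsequence along which $\psi_n=\psi_{t_n}$ converges locally uniformly on $P'$ to a holomorphic differential $\psi$. By Fatou's lemma, $\psi$ is integrable.

*Case 1: $\psi\equiv0$.* Then (a) holds with constants tending to zero. We show that the same is true of (b).

Otherwise, after passing to a subsequence, there are points $x_n\notin N_1$ with $|\kappa_{t_n}^*\psi_n/q|(x_n)\ge c>0$. Local uniform convergence forces $d(x_n,N)\to\infty$. The exponential map at $x_n$ is thus a local isometry on Euclidean discs whose radii tend to infinity.

Pull the holomorphic functions $\kappa_{t_n}^*\psi_n/q$ back to these discs. By (7) and Liouville's theorem, a subsequence converges to a constant of modulus at least $c$.

Now take points spaced $2r_0$ apart along a shortest path from $x_n$ to $N$, starting at $x_n$. The open discs of radius $r_0$ about any fixed number of these points are embedded and disjoint. Each carries $|\kappa_{t_n}^*\psi_n|$-mass at least $c\pi r_0^2-o(1)$. Taking enough of them contradicts $\int|\psi_n|=1$.

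So Lemma 3 applies with $\varepsilon_n\to0$. This gives $K=1$, a contradiction.

*Case 2: $\psi\not\equiv0$ on some $P'_W$.* The surfaces $\mathbb C$ and $\mathbb C^*$ carry no nonzero integrable holomorphic quadratic differential. So $\pi_1W$ is nonabelian and $P'_W=X_W$. Let $V$ be the deformation of $P'_W$ by the Beltrami coefficient
$$\frac{K-1}{K+1}\,\frac{\overline\psi}{|\psi|} .$$
By Teichmüller's theorem, $V$ is at distance $\frac12\log K>0$ from $X_W$ in the Teichmüller space of this punctured surface.

The Beltrami coefficients of the Teichmüller maps $Z'_{t_n}\to X_{t_n}$ converge to this coefficient almost everywhere on $P'_W$. Their restrictions to a slowly growing exhaustion of $V$ satisfy Lemma 6. Hence
$$\ell_{X_{t_n}}(\alpha)\to\ell_V(\alpha)\qquad\text{for all }\alpha\in\pi_1W .$$

By Lemma 4, the inclusions of a slowly growing exhaustion of $X_W$ into $(\Sigma,g_{t_n})$ also satisfy Lemma 6. So the same lengths converge to $\ell_{X_W}(\alpha)$. Thus $V$ and $X_W$ have the same marked length spectrum and are the same point of Teichmüller space. This contradiction proves Theorem A. ∎

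### Proof of Corollary C

We use three theorems of Walsh [Wa]. Let a flat surface $R$ have vertical foliation $V$ and horizontal foliation $\sum a_jG_j$, where $a_j>0$ and the $G_j$ are projectively distinct and ergodic.

1. For every $\alpha$, $\ t^{-1}\operatorname{Ext}_{R_t}(\alpha)\to\sum_j a_j\,i(G_j,\alpha)^2/i(G_j,V)$.
2. Two Teichmüller rays have the same Gardiner–Masur limit exactly when they have the same components $G_j$ and proportional vectors $\big(a_j/i(G_j,V)\big)_j$.
3. The limits of Teichmüller rays are exactly the Busemann points.

Extremal lengths change by a factor of at most $e^{2d_T}$. So Theorem A, (6) and statement 1 give the limit formula.

For $\lambda=\sum a_jG_j$, the vector in statement 2 is $\big(a_j/\ell_Y(G_j)\big)_j$. As $[\lambda]$ varies with these components, each projective class of positive vectors occurs exactly once. Statements 2 and 3 now give the bijection. ∎

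## 6. Proof of Theorem D

We first record two inequalities. For all $X,Y'\in\mathcal T$ and $\nu\in\mathcal{ML}$, Minsky's inequality [Mi] states that
$$\ell_{Y'}(\nu)^2\le2E(X,Y')\operatorname{Ext}_X(\nu). \tag{8}$$

For $X=\Psi(\mathfrak z)$, Proposition 2 shows that a closed curve $\alpha$ has $g$-length at least $i(\lambda,\alpha)$. Hence $i(\lambda,\alpha)^2\le\operatorname{Area}(g)\operatorname{Ext}_X(\alpha)$, and this extends to all measured foliations $\alpha$. Take $\alpha$ to be the vertical foliation of the differential on $X$ with horizontal foliation $\lambda$. Then $i(\lambda,\alpha)=\operatorname{Ext}_X(\alpha)=\operatorname{Ext}_X(\lambda)$, so (5) gives
$$\operatorname{Ext}_{\Psi(\mathfrak z)}(\lambda)\le\ell_Y(\lambda)+4A. \tag{9}$$

Let $\mathcal R\subset\mathcal{PML}\times\mathcal{PML}$ be the set of pairs $([\lambda],[\mu])$ realized by sequences as in (i). It is closed.

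### Necessity in (i)

Let $X_n=\Psi(\mathfrak z_n)$ realize $([\lambda],[\mu])$. Let $\hat\lambda_n$ be $\lambda(\mathfrak z_n)$ normalized to have $Y$-length one. By (9),
$$\ell_{X_n}(\hat\lambda_n)^2\le A\operatorname{Ext}_{X_n}(\hat\lambda_n)\to0 .$$
Convergence to $[\mu]$ means that $c_n\ell_{X_n}\to i(\mu,\cdot)$ locally uniformly on $\mathcal{ML}$, for some $c_n\to0$. Therefore $i(\lambda,\mu)=0$.

### Sufficiency in (i)

Fix a pants decomposition $\{\gamma_j\}$, put $\ell_j=\ell_Y(\gamma_j)$, and choose positive numbers $n_j$ and $M_j$. Let $X$ be a flat surface made of horizontal cylinders with cores $\gamma_j$, heights $n_j\ell_j$ and moduli $M_j$. It exists because any three positive boundary lengths are realized by a metric ribbon graph on a pair of pants. Its vertical foliation $V$ satisfies
$$i(V,\gamma_j)=\frac{n_j\ell_j}{M_j},\qquad\operatorname{Ext}_X(V)=Q:=\sum_j\frac{n_j^2\ell_j^2}{M_j}.$$

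Let $T_j$ be the Dehn twist about $\gamma_j$. Put $\varphi_m=\prod_jT_j^{\lfloor mn_j\rfloor}$ and $X^m=\varphi_mX$. The standard twist estimate [FLP] gives
$$m^{-1}\varphi_m^{\pm1}(\nu)\to\sum_jn_j\,i(\nu,\gamma_j)\,\gamma_j\qquad(\nu\in\mathcal{ML}).$$
In particular, in Thurston's compactification,
$$X^m\to\Big[\sum_jn_j\ell_X(\gamma_j)\gamma_j\Big]. \tag{10}$$

We next find the radial limit. For $Y'\in\mathcal T$, put $e(Y')=\sum_jn_j^2\ell_{Y'}(\gamma_j)^2/M_j$, so that $e(Y)=Q$. Choose a marking-preserving Lipschitz map $X\to Y'$ that projects the middle $(1-\delta)$-fraction of each cylinder linearly onto its closed geodesic. Precompose it with $\varphi_m$, realized by linear twists in these subcylinders. Twice the energy of the resulting map is $m^2e(Y')/(1-\delta)+O(m)$. Since $\delta>0$ is arbitrary,
$$\limsup_{m\to\infty}\frac{2E(X^m,Y')}{m^2}\le e(Y'). \tag{11}$$

We also have $\ell_Y(\varphi_mV)/m\to Q$ and $\operatorname{Ext}_{X^m}(\varphi_mV)=Q$. Together, (8) and (11) give $2E(X^m,Y)/m^2\to Q$.

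Put $\lambda_m=\lambda(\Psi^{-1}X^m)$. By (5), $\ell_Y(\lambda_m)/m^2\to Q$. Let $\nu$ be a subsequential limit of $\lambda_m/m^2$, so that $\ell_Y(\nu)=Q$. By (10) and the necessity already proved, $\nu$ has zero intersection with every $\gamma_j$. Hence $\nu=\sum\nu_j\gamma_j$.

Applying (8) to $\lambda_m$ and using (9) and (11), we obtain
$$\ell_{Y'}(\nu)^2\le Q\,e(Y')\qquad\text{for all }Y'\in\mathcal T,$$
with equality at $Y'=Y$. Differentiating at $Y$ in the Fenchel–Nielsen length coordinates gives $\nu_j=n_j^2\ell_j/M_j$. Thus
$$\Big(\Big[\sum_j\frac{n_j^2\ell_j}{M_j}\gamma_j\Big],\ \Big[\sum_jn_j\ell_X(\gamma_j)\gamma_j\Big]\Big)\in\mathcal R .$$

Now compress $X$ horizontally by a factor $s$, which replaces $M_j$ by $sM_j$. The first entry is unchanged. Along this Strebel ray, the hyperbolic length of $\gamma_j$ is asymptotic to $\pi/(sM_j)$ as $s\to\infty$; see [Ma]. Since $\mathcal R$ is closed, we may replace the second entry by $[\sum_j(n_j/M_j)\gamma_j]$.

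Given positive numbers $a_j$ and $c_j$, choose $n_j=a_j/(c_j\ell_j)$ and $M_j=n_j/c_j$. We get
$$\Big(\Big[\sum a_j\gamma_j\Big],\Big[\sum c_j\gamma_j\Big]\Big)\in\mathcal R. \tag{12}$$
By closedness, (12) also holds for nonzero vectors of nonnegative weights.

Finally, suppose $i(\lambda,\mu)=0$. Write $\lambda=\sum a_jG_j$ and $\mu=\sum c_jG_j$, where the $G_j$ are the ergodic components of $\lambda+\mu$. Lenzhen and Masur [LM, Theorem C] prove that the ergodic measures of a minimal foliation are simultaneous projective limits of pairwise disjoint simple closed curves.

Apply their theorem in the supporting subsurface of each minimal component that is not a closed leaf. It shows that $([\lambda],[\mu])$ is a limit of pairs of the form (12). So it lies in $\mathcal R$.

The last sentence of (i) follows because $\{[\mu]:i(\lambda,\mu)=0\}$ is a single point exactly when $\lambda$ is filling and uniquely ergodic.

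### Proof of (ii)

Masur [Ma] proved that a Teichmüller ray directed by a multicurve $\sum a_i\alpha_i$, with all $a_i>0$, converges to $[\sum\alpha_i]$. Hyperbolic lengths change by a factor of at most $e^{2d_T}$. So by Theorem A the same holds for Moncrief rays.

Choose disjoint one-holed tori $S_1,\dots,S_{\mathsf g}\subset\Sigma$. The measured laminations in $S_i$ without boundary leaves form a copy of $\mathbb R^2/\pm1$. The simple closed curves correspond to primitive lattice vectors. Let $\mathcal F$ be the locally compact space of sums $\lambda=\sum\lambda_i$, with each $\lambda_i$ a nonzero lamination of this kind in $S_i$.

Fix a metric on Thurston's compactification. For $c\in\mathbb Q_{>0}^{\mathsf g}$ and $n\ge1$, let $U_{c,n}$ consist of those $\lambda\in\mathcal F$ whose Moncrief ray, at some time $t>n$, is at distance less than $1/n$ from $[\sum c_i\lambda_i]$. This set is open because $\Psi$ is continuous.

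It is also dense. Primitive lattice vectors scaled by $1/k$ become dense in the plane as $k\to\infty$. Given $\lambda\in\mathcal F$, we can therefore choose curves $\alpha_i^k\subset S_i$ with $\alpha_i^k/k\to c_i\lambda_i$. Put $\lambda_i^k=\alpha_i^k/(kc_i)$ and $\lambda^k=\sum_i\lambda_i^k$. Then $\lambda^k\to\lambda$. The ray of $\lambda^k$ converges to $[\sum\alpha_i^k]=[\sum c_i\lambda_i^k]$, so $\lambda^k\in U_{c,n}$.

By Baire's theorem, $\bigcap_{c,n}U_{c,n}$ is dense in $\mathcal F$. For $\lambda$ in this intersection, the limit set of the ray contains the whole simplex spanned by $\lambda_1,\dots,\lambda_{\mathsf g}$.

Every nonseparating curve lies in the closure of the projectivization of $\mathcal F$ for some choice of tori. These curves are dense in $\mathcal{PML}$, so the directions we have constructed are dense. ∎
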